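# One-Time Memories with Optimal Qubit Count against Adaptive Depth-Bounded Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct simulation-secure one-time memories (OTMs) from unentangled BB84 qubits in the quantum random oracle model, with no computational assumption. Our results are:

- **Adaptive depth security.** For any depth bound $d$ fixed in advance, the scheme is secure against $\mathsf{BPP}^{\mathsf{QNC}_d^{\mathsf{BPP}}}$ adversaries. This is the guarantee that Stambler conjectured for his scheme.
- **Persistent quantum memory.** With an unbounded simulator, security extends to adversaries that also keep a prescribed polynomial number of qubits, for example the whole token, coherent between all rounds.
- **Fewer qubits.** A token with $k$ choice bits and error $2^{-\lambda}$ against $2^\lambda$ queries uses $O(k\lambda+\lambda^2/\log\lambda)$ qubits. The scheme of Chen, Liu and Wei uses $\Theta(\lambda^2)$ qubits per choice bit and is proved secure for classical queries.
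- **A matching lower bound.** At this security level, a single OTM for $\lambda$-bit messages needs $\Omega(\lambda^2/\log\lambda)$ qubits if its honest parties make polynomially many classical queries.

## 1 Introduction

A one-time memory stores two messages and releases the one its holder chooses. Goldwasser, Kalai and Rothblum [GKR08] showed that such tokens yield programs that can be run only once. Quantum states alone cannot provide them, because a receiver can decode one message coherently, undo the computation, and decode the other [BGS13].

Stambler [Sta26] proposed to block this attack with a hash function that is too deep to evaluate coherently. His main theorem concerns classical oracle queries. It uses $\tilde\Theta(\lambda^2)$ qubits, the LPN assumption, and a conjecture on conjunction obfuscation. Security against depth-bounded superposition queries is left as his Conjecture 5.1. Chen, Liu and Wei [CLW26] removed the computational assumptions, keeping classical queries and $\Theta(\lambda^2)$ qubits. We prove depth-bounded security for a new scheme, and we determine how many qubits an OTM needs.

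### 1.1 Our Contributions

A *$k$-fold OTM* holds $k$ pairs of $\mu$-bit messages and releases one message from each pair, with all $k$ choices made together. A *$(d,M,q)$-adversary* makes $q$ oracle queries and works in rounds. Each round contains at most $d$ layers of superposition queries, interleaved with classical queries and arbitrary quantum computation. Between rounds it keeps classical data and $M$ qubits.

**Theorem 1.1.** Let $k,\mu,d,M$ be polynomially bounded in $\lambda$. There is a polynomial-time $k$-fold OTM with $O(k\lambda+\lambda^2/\log\lambda)$ BB84 qubits and correctness error at most $2^{-\lambda}$, with the following security.

1. Against $2^\lambda$ classical queries, the simulation error is at most $2^{-\lambda}$ and the simulator has polynomial overhead.
2. Against $(d,M,2^\lambda)$-adversaries, the simulation error is at most $2^{-\lambda}$. This simulator need not be efficient.
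3. Against polynomial-time $(d,0,\mathrm{poly})$-adversaries, which include $\mathsf{BPP}^{\mathsf{QNC}_d^{\mathsf{BPP}}}$, every inverse-polynomial error is achieved by a polynomial-time simulator.

Part 3 is the conclusion of [Sta26, Conjecture 5.1] under the definition used there. We prove it for our scheme and make no claim about the obfuscation-based one. The token size does not depend on $d$ or $M$, and honest parties query the oracle only classically.

Theorem 6.1 shows that the term $\lambda^2/\log\lambda$ is optimal, even for entangled tokens with arbitrarily long classical parts. For $k\ge\lambda/\log\lambda$, the scheme saves a factor $\Theta(\lambda)$ in qubits over $k$ copies of [CLW26].

**Technical Overview**

The token consists of blocks of $O(\lambda)$ qubits. Each block uses a secret pattern of bases from a public list of $L$ patterns, as in [Gen26]. Measuring a whole block in one basis gives one half of its secret, which the receiver recognizes by hashing all $L$ possibilities. We show that an arbitrary joint attack with classical queries obtains both halves of $t$ given blocks with probability about $L^{-t}$. Hence $t\approx\lambda/\log\lambda$ suffices. The receiver's measurement bases must form a codeword in a code of distance $t$, so all $k$ choice bits share this cost.

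The hash is a chain of $d+1$ oracle calls with $w$-bit intermediate values. Given the classical record of a round, the adversary's state lies in a known subspace of dimension at most $2^M$. Such a subspace can put appreciable query weight on few addresses compared with $2^w$. A counting argument shows that very few of them are chain links that the round could not otherwise reach. A simulator evaluates those chains classically and hides all the others.

For the lower bound, the attacker predicts every oracle query that is likely under the maximally mixed state. Each unpredicted query shared with the sender uses up about $\log q$ of the token's $N$ qubits, so there are only $O(N/\log q)$ of them. The attacker guesses when they occur and measures only those queries and the output. Enough overlap with the original token survives to read the second message.

### 1.2 Related Work

The closest works are [Sta26], [CLW26] and [Gen26]. From [CLW26] we take the use of public hash tags in place of obfuscation, and the reduction to a game with equality tests.

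Genovese [Gen26] introduced essentially the block we use, with a public list of basis patterns and an iterated hash. His main theorem bounds the probability of extracting both strings by about $1/L$, for depth-bounded attackers restricted to single-qubit measurements. It does not give simulation security. Our Theorem 3.1 allows all measurements, jointly across blocks. Codewords served as basis patterns earlier in [DFSS07], and our proof uses the entanglement-based view of [TFKW13].

Other constructions use stateless hardware [BGZ21, BSS21] or time-lock puzzles [Liu23]. Our coding step is in the style of oblivious-transfer combiners [IMSW13] and of one-time programs from lockboxes [EGG+22].

Hiding a chain level by level is due to [CCL20, ACC+23]. The lifting lemma of [ACC+23] concerns search problems and adversaries that keep no qubits between rounds. Ours simulates the whole output on quantum inputs and allows persistent qubits. The union bound over classical records is in the spirit of [Unr07], and measuring a random query follows [Unr15]. The lower bound combines heavy-query learning [IR89] with a dimension argument like that of [Aar05].

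### 1.3 Roadmap

Section 2 gives definitions and Section 3 proves the conjugate coding bound. Section 4 presents the scheme and proves part 1 of Theorem 1.1. Section 5 proves parts 2 and 3. Section 6 proves the lower bound.

## 2 Preliminaries

Logarithms are to base 2.

### 2.1 Quantum Preliminaries

Basis $0$ is the computational basis and basis $1$ is the Hadamard basis. For $s,\theta\in\{0,1\}^\ell$, the state $|s\rangle_\theta$ encodes each bit $s_r$ in basis $\theta_r$. We write $s[\theta,b]$ for the restriction of $s$ to $\{r:\theta_r=b\}$.

**Fact 2.1** ([BBBV97]). Suppose that measuring the inputs of a layer of parallel queries would, with probability $p$, give some address at which two oracles differ. Then exchanging the oracles in that layer changes the overall state by at most $2\sqrt p$ in trace distance. By concavity, $p$ may be an average over the oracles and other classical data.

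### 2.2 Codes and Secret Sharing

For all $k,t$ there is an explicit linear encoding $\mathsf{Enc}:\mathbb F_2^k\to\mathbb F_2^n$ with distance at least $t$ and $n=O(k+t)$ [Jus72].

**Definition 2.1.** A set $\Theta\subseteq\{0,1\}^\ell$ of strings of weight $\ell/2$ is *$\Delta$-separated* if, for all distinct $\theta,\theta'\in\Theta$ and each bit $b$, at least $\Delta$ positions $r$ satisfy $\theta'_r=b\ne\theta_r$.

Appending its complement to each word of a code of distance $\Delta$ gives such a set. So $|\Theta|=L$ is achievable with $\ell=O(\Delta+\log L)$.

Let $m=(m_{j,v})_{j\in[k],v\in\{0,1\}}$ be the messages, and put $A_{j,v}=\{\mathsf{Enc}(u):u_j=v\}$. For each bit $a$ of each $m_{j,v}$, draw an independent uniform table $U\in\mathbb F_2^{[n]\times\{0,1\}}$ subject to
$$\sum_{i=1}^n U_{i,c_i}=a\qquad\text{for all }c\in A_{j,v}.\tag{1}$$
The *share* $S_{i,b}\in\{0,1\}^{2k\mu}$ lists the $(i,b)$ entries of all the tables. It suffices to impose (1) on an affine basis of $A_{j,v}$. Gaussian elimination therefore samples shares efficiently, also conditioned on other shares.

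A set $O\subseteq[n]\times\{0,1\}$ *covers* $c\in\mathbb F_2^n$ if $(i,c_i)\in O$ for all $i$.

**Lemma 2.1.** If $O$ covers no element of $A_{j,v}$, the distribution of the shares indexed by $O$ does not depend on $m_{j,v}$.

*Proof.* It suffices to find a table $U^*$ that vanishes on $O$ and satisfies (1) with $a=1$. Adding it flips the shared bit and preserves the entries in $O$.

If $O$ contains neither $(i,0)$ nor $(i,1)$ for some $i$, set those two entries to $1$ and all others to $0$. Otherwise the covered strings form a subcube $\{c:c_i=b_i\text{ for }i\in I\}$ disjoint from $A_{j,v}$. Two disjoint affine subspaces over $\mathbb F_2$ are separated by an affine function. So some function $\sum_{i\in I}\alpha_i(c_i+b_i)$ equals $1$ on $A_{j,v}$. Set $U^*_{i,1-b_i}=\alpha_i$ for $i\in I$, and all other entries to $0$. ∎

### 2.3 One-Time Memory

**Definition 2.2.** A $k$-fold OTM is a pair of oracle algorithms $(\mathsf{Prep},\mathsf{Eval})$. Let $g^m(u)=(m_{j,u_j})_{j\in[k]}$.

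- The *correctness error* is the largest probability, over $m$ and $u$, that $\mathsf{Eval}(\mathsf{Prep}(m),u)\ne g^m(u)$.
- The *simulation error* against $\mathcal A$ is at most $\varepsilon$ if there is a simulator, making at most one classical query to $g^m$, such that $\mathcal A^{\mathcal H}(\mathsf{Prep}^{\mathcal H}(m),\mathsf{aux})$ and $\mathsf{Sim}^{g^m}(\mathsf{aux})$ are within trace distance $\varepsilon$ for all $m$ and $\mathsf{aux}$.

Both quantities are taken over the random oracle $\mathcal H$. The state $\mathsf{aux}$ is independent of $\mathcal H$. It may be entangled with a reference system, which is included in the comparison.

### 2.4 Adversarial Model

**Definition 2.3.** A *$(d,M,q)$-adversary* has at most $q$ rounds and makes at most $q$ queries in total. A round follows a fixed schedule of arbitrary isometries, classical queries (whose inputs are measured), and at most $d$ layers of parallel superposition queries.

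Each round passes on a classical string $z\in\{0,1\}^q$ and $M$ qubits, and discards everything else. The next round's isometries may depend on $z$. The input of the first round and the output of the last may be quantum states of any size.

Other measurements within a round can be deferred, and adaptive schedules can be padded with dummy queries. An oracle gate occupies one circuit layer, so a $\mathsf{BPP}^{\mathsf{QNC}_d^{\mathsf{BPP}}}$ adversary [ACC+23, Sta26] is a polynomial-time $(d,0,\mathrm{poly})$-adversary.

## 3 A Conjugate Coding Bound with Adaptive Tests

Let $\Theta$ be $\Delta$-separated with $|\Theta|=L$. In the *$t$-block game*, a player receives $\bigotimes_{i=1}^t|s_i\rangle_{\theta_i}$ for independent uniform $\theta_i\in\Theta$ and $s_i\in\{0,1\}^\ell$. It makes $q$ adaptive classical *tests* $(i,b,\theta,a)$. Each reveals whether $\theta=\theta_i$ and $a=s_i[\theta_i,b]$ both hold. The player wins by outputting all pairs $(\theta_i,s_i)$.

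Let $\omega_t$ be the supremum of the winning probability over all quantum players, with $\omega_0=1$.

**Theorem 3.1.**
$$\omega_t\le\Big(L^{-1/2}+\sqrt{2q^3\,2^{-\Delta}}\Big)^{2t}.$$

Guessing the patterns wins with probability $L^{-t}$, so the leading term is exact.

We first set up a sequence of hybrids. Fix a player. Replace its block $t$ by halves of $\ell$ EPR pairs, and let the challenger keep the other halves in a register $\mathsf R$. Let $\Pi_{b,\theta',a}$ project the qubits $\{r:\theta'_r=b\}$ of $\mathsf R$ onto the string $a$ in basis $b$. To *perform* a test $(t,b,\theta',a)$ means to measure $\{\Pi_{b,\theta',a},I-\Pi_{b,\theta',a}\}$ and report the result.

For $\theta\in\Theta$ and $0\le j\le q$, hybrid $(\theta,j)$ treats block $t$ as follows.

- Among the first $j$ tests, every test on block $t$ is performed.
- After that, tests with pattern $\theta$ are performed, and the others are answered "no".
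- At the end, $\mathsf R$ is measured in the bases $\theta$, giving $s$.

Let $p_{\theta,j}$ be the probability that the player outputs $(\theta,s)$ for block $t$ and is right on all other blocks.

**Lemma 3.1.** For $1\le j\le q$,
$$\big|\sqrt{p_{\theta,j}}-\sqrt{p_{\theta,j-1}}\big|\le\sqrt{2q\,2^{-\Delta}\,\omega_{t-1}}.$$

*Proof.* Purify both hybrids, recording every test and answer. They act differently only when test $j$ is $(t,b,\theta',a)$ with $\theta'\neq\theta$. There the difference of the two isometries is $\Pi_{b,\theta',a}\otimes(|\mathrm{yes}\rangle-|\mathrm{no}\rangle)$.

The two final vectors, projected onto winning, are therefore at squared distance $p_{\rm yes}+p_{\rm no}$. Here $p_\alpha$ is the winning probability of this experiment: run the first $j$ tests as in hybrid $(\theta,j)$; abort unless test $j$ has the above form and passes; report $\alpha$; then continue as in both hybrids. We show that $p_\alpha\le q2^{-\Delta}\omega_{t-1}$.

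Once test $j$ has passed, choose $\Delta$ positions $r$ with $\theta'_r=b\ne\theta_r$. These qubits of $\mathsf R$ are now in a pure basis-$b$ state. Every later measurement of $\mathsf R$ is diagonal in the bases $\theta$, so we may measure $s$ immediately. Its restriction $u$ to the chosen positions is uniform and independent of everything else.

Only the later tests $(t,1-b,\theta,\cdot)$ and the final output involve $u$. Each of them proposes a value for $u$. There are at most $q$ proposals, and winning requires a correct one.

For $f\in[q]$, define a player $P_f$ for $t-1$ blocks. It simulates block $t$ and $\mathsf R$ itself, but never samples $u$. It answers the first $f-1$ proposals "no" and then takes $u$ to be the $f$-th proposal. For each $u_0$,
$$\Pr[\text{proposal } f\text{ is the first correct one, other blocks right}\mid u=u_0]\le\Pr[P_f\text{ takes }u=u_0\text{ and wins}].$$
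The right sides sum over $u_0$ to at most $\omega_{t-1}$. Multiplying by $\Pr[u=u_0]=2^{-\Delta}$ and summing over $f$ gives the bound on $p_\alpha$. ∎

*Proof of Theorem 3.1.* In hybrid $(\theta,0)$, all measurements of $\mathsf R$ commute and can be made first. This hybrid is the real game conditioned on $\theta_t=\theta$, so the player wins with probability $\mathbb E_\theta\,p_{\theta,0}$.

Up to the player's output, hybrid $(\theta,q)$ does not depend on $\theta$, and it defines a player for $t-1$ blocks. The output names only one pattern for block $t$, so $\sum_\theta p_{\theta,q}\le\omega_{t-1}$. Lemma 3.1 and the triangle inequality in $L^2(\Theta)$ give
$$\sqrt{\omega_t}\le\sqrt{\omega_{t-1}/L}+q\sqrt{2q\,2^{-\Delta}\,\omega_{t-1}}.$$
The theorem follows by induction. ∎

## 4 Scheme and Classical-Query Security

### 4.1 The Construction

Let $X=[n]\times\{0,1\}\times\Theta\times\{0,1\}^{\ell/2}$. The oracle $\mathcal H$ has addresses $(j,x,y)\in[d+1]\times X\times\{0,1\}^w$. Its outputs have $w$ bits for $j\le d$, and $\kappa+2k\mu$ bits for $j=d+1$. Define
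$$y_0(x)=0^w,\qquad y_j(x)=\mathcal H(j,x,y_{j-1}(x)),\qquad F(x)=y_{d+1}(x).$$
Then $F$ is a uniformly random function on $X$.

**Scheme 1.**

> **Preparation** $\mathsf{Prep}(m)$:
> 1. Sample the shares $S_{i,b}$ of $m$.
> 2. For $i\in[n]$, sample uniform $\theta_i\in\Theta$ and $s_i\in\{0,1\}^\ell$.
> 3. For each $(i,b)$, set $x_{i,b}=(i,b,\theta_i,s_i[\theta_i,b])$ and $e_{i,b}=F(x_{i,b})\oplus(0^\kappa,S_{i,b})$.
> 4. Output $|\psi\rangle=\bigotimes_i|s_i\rangle_{\theta_i}$ and all the $e_{i,b}$.
>
> **Evaluation** $\mathsf{Eval}(|\psi\rangle,e,u)$:
> 1. Let $c=\mathsf{Enc}(u)$. Measure all of block $i$ in basis $c_i$, obtaining $s'_i$.
> 2. For each $i$, find the first $\theta\in\Theta$ for which $e_{i,c_i}\oplus F(i,c_i,\theta,s'_i[\theta,c_i])$ begins with $0^\kappa$. Take the remaining bits as $S_{i,c_i}$.
> 3. Recover $g^m(u)$ using (1).

For Theorem 1.1 we take
$$t=\Big\lceil\frac{\lambda+1}{\log\lambda}\Big\rceil,\quad n=O(k+t),\quad L=4n\lambda,\quad\Delta=6\lambda+\lceil\log L\rceil+9,\quad\kappa=\lambda+\lceil\log nL\rceil.\tag{2}$$
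Then $\ell=O(\lambda)$. The token has $n\ell=O(k\lambda+\lambda^2/\log\lambda)$ qubits and $2n(\kappa+2k\mu)$ classical bits. The width $w=2M+O(\lambda)$ is fixed in Section 5.

### 4.2 Correctness and Security

**Lemma 4.1** (Correctness). The correctness error is at most $nL2^{-\kappa}$.

*Proof.* The pattern $\theta_i$ yields the point $x_{i,c_i}$ and hence the right share. Any other pattern yields a point the sender never evaluated, which passes with probability $2^{-\kappa}$. ∎

Put
$$\beta(q)=\binom nt\Big(L^{-1/2}+\sqrt{2q^3\,2^{-\Delta}}\Big)^{2t}.$$
Under (2), every $q\le6\cdot2^{2\lambda}$ satisfies $2q^32^{-\Delta}\le1/L$. For such $q$,
$$\beta(q)\le(4n/L)^t\le2^{-\lambda-1}.\tag{3}$$

**Theorem 4.1** (Classical-Query Security). Against any quantum adversary making $q$ classical queries to $F$, or to $\mathcal H$, Scheme 1 has simulation error at most $\beta(q)$. The simulator has polynomial overhead.

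We isolate a step that is needed again in Section 5. Let $\mathsf{Open}(x)$ return $S_{i,b}$ if $x=x_{i,b}$, and $\bot$ otherwise.

**Lemma 4.2.** Let $\mathcal B$ receive $|\psi\rangle$ and $\mathsf{aux}$ and make $q$ classical queries to $\mathsf{Open}$. Its output can be simulated to within $\beta(q)$, with polynomial overhead and at most one query to $g^m$.

*Proof.* Let $O$ be the set of pairs $(i,b)$ opened so far. Call a run *bad* once $t$ blocks have both of their pairs in $O$.

Opening both pairs of block $i$ determines $(\theta_i,s_i)$. For a fixed set of $t$ blocks, a player in the $t$-block game can run $\mathcal B$: it samples the shares and the other blocks itself, and spends at most one test per query. Theorem 3.1 and a union bound give $\Pr[\text{bad}]\le\beta(q)$.

Two covered codewords can differ only in blocks that have both pairs opened. So until the run is bad, $O$ covers at most one codeword.

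**Simulator.** Sample all $(\theta_i,s_i)$, set dummy messages $m'=0$, and run $\mathcal B$. When a query opens a new pair:

1. Add the pair to $O$, and abort if the run is bad.
2. If $O$ now covers a codeword $\mathsf{Enc}(u)$ for the first time, query $g^m(u)$ and set $m'_{j,u_j}=m_{j,u_j}$ for all $j$.
3. Sample the new share from its distribution under $m'$, conditioned on the shares already returned.

The real experiment can also sample shares on demand, using $m$. Until the run is bad, Lemma 2.1 shows that the shares in $O$ have the same joint distribution under $m$ and $m'$. The two experiments are thus identical up to that point. ∎

*Proof of Theorem 4.1.* The adversary's view can be generated from $\mathsf{Open}$. Choose the $e_{i,b}$ uniformly. On a new query $x=(i,b,\cdot,\cdot)$ to $F$, call $\mathsf{Open}(x)$. If it returns a share $S$, answer $e_{i,b}\oplus(0^\kappa,S)$. Otherwise answer with a fresh uniform string. This is exactly the real distribution.

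A classical query to $\mathcal H$ can be answered by lazy sampling and at most one query to $F$. Now apply Lemma 4.2. ∎

With (3), this proves part 1 of Theorem 1.1.

## 5 Lifting to Quantum Depth Security

The next theorem holds for any finite set $X$ and does not refer to the scheme.

**Theorem 5.1** (Lifting). Let $d\ge1$ and $0<\varepsilon<1$. Suppose that
$$w\ge2\log(2C),\qquad\text{where }C=16\,d^2q^3\,|X|\,2^M/\varepsilon^2.$$
For every $(d,M,q)$-adversary $\mathcal A$ there is an algorithm $\mathcal B$, not necessarily efficient, that makes at most $6q^2$ classical queries to $F$ and has the following property. On any input whose preparation uses $\mathcal H$ only through $F$, the outputs of $\mathcal A^{\mathcal H}$ and $\mathcal B^F$ are within trace distance $\varepsilon$, jointly with any reference system.

### 5.1 Proof of the Lifting Theorem

Call $(j,x,y_{j-1}(x))$ the *level-$j$ link* of $x$. We can sample $\mathcal H$ from three independent uniform objects: the function $F$, the values $Y=(y_j(x))_{j\in[d],x\in X}$, and a background oracle $G$. The oracle $\mathcal H$ maps each level-$j$ link of $x$ to $y_j(x)$, and equals $G$ elsewhere.

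A *masked run* of $\mathcal A$ maintains a set $\Lambda\subseteq X$, which is **emptied at the start of every round**.

- A classical query $(j,x,y)$ adds $x$ to $\Lambda$ and is answered by $\mathcal H$.
- At the $j$-th superposition layer of a round, a link of $x$ is *hidden* if its level exceeds $j$ and $x\notin\Lambda$. The layer is answered by $G$ on hidden links and by $\mathcal H$ elsewhere.

Since $j\le d$, a masked run needs $F(x)$ only for $x\in\Lambda$.

In every round after the first, we also enlarge $\Lambda$ just before each layer, as follows. Fix $z$, the classical queries made so far in this round, and the oracle answers used so far. The operations of the round up to this point then compose to a linear map on the $M$ incoming qubits. Let $P$ project onto its image, so that $\operatorname{Tr}P\le2^M$. Conditioned on these data, the adversary's state is supported on $P$, whatever the incoming qubits were.

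Let $\hat n_\alpha$ be the observable that counts the queries of this layer with address $\alpha$. Call $\alpha$ a *candidate* if
$$\operatorname{Tr}(P\hat n_\alpha)\ge\eta:=\frac{\varepsilon^2}{16q^2d|X|}.$$
Go through the candidates in a fixed order. Whenever one is a hidden link of some $x$, add $x$ to $\Lambda$ and call this a *hit*. Since $\sum_\alpha\hat n_\alpha\le qI$, a round has at most $d\cdot q2^M/\eta=C$ candidates.

**Lemma 5.1.** In a masked run, measuring the inputs of a given layer would give a hidden link with probability at most $q2^{-w}$ in the first round, and at most $d|X|\eta$ in any later round.

*Proof.* In the first round the input is independent of $Y$. So we may sample $y_j(x)$ only when layer $j$ is executed or $x$ enters $\Lambda$. Just before layer $j$, the address of each hidden link contains a value $y_{j'}(x)$ with $j'\ge j$ and $x\notin\Lambda$. That value has not been sampled. Each query therefore holds a hidden link with probability at most $2^{-w}$.

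In a later round, no link that remains hidden is a candidate. The adversary's conditional state $\rho$ satisfies $\rho\le P$, so $\operatorname{Tr}(\rho\hat n_\alpha)<\eta$ for each such link $\alpha$. There are at most $d|X|$ of them. ∎

**Lemma 5.2.** Except with probability $2^{-w/2}$, every round has fewer than $5q$ hits.

*Proof.* A *record* consists of a round number, a string $z$, and a list of all classical queries of that round. The number of records is at most
$$q\,2^q\big((d+1)|X|2^w\big)^q\le2^{2wq}.$$

Fix $G$, $F$ and any record, whether or not it occurs in the run. Because $\Lambda$ starts empty, the computation of candidates and hits for this record is a deterministic procedure with input $Y$.

The procedure reads $y_j(x)$ only when layer $j$ is executed or $x$ enters $\Lambda$. Its only other access to $Y$ is through at most $C$ equality checks, one per candidate, each against an unread value. Given the past, an unread value is uniform apart from at most $C$ excluded strings. Each check therefore succeeds with conditional probability at most $1/(2^w-C)\le2^{1-w}$.

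The probability over $Y$ of at least $5q$ hits is thus at most $(C2^{1-w})^{5q}\le2^{-5wq/2}$. A union bound over all records gives $2^{-wq/2}$. This covers the records that actually occur, however they depend on $Y$. ∎

*Proof of Theorem 5.1.* The algorithm $\mathcal B$ samples $G$ and $Y$ and carries out the masked run. It queries $F(x)$ whenever $x$ enters $\Lambda$, and it aborts if a round reaches $5q$ hits. It makes at most $q+5q^2\le6q^2$ queries. By Lemma 5.2 it aborts with probability at most $2^{-w/2}\le\varepsilon/2$.

Now ignore the abort. Let hybrid $a$ follow the masked run through the first $a$ layers of the whole execution, and use $\mathcal H$ afterwards. Consecutive hybrids differ in one layer, and the state entering that layer comes from the masked run. Both bounds in Lemma 5.1 are at most $\varepsilon^2/(16q^2)$. By Fact 2.1, each of the at most $q$ layers contributes at most $\varepsilon/(2q)$. ∎

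*Proof of Theorem 1.1, part 2.* Choose the least $w$ allowed by Theorem 5.1 for $q=2^\lambda$ and $\varepsilon=2^{-\lambda-1}$. Since $\log|X|=O(\lambda)$, we have $w=2M+O(\lambda)$. The token uses $\mathcal H$ only through $F$. Apply Theorem 5.1, and then Theorem 4.1 and (3). ∎

### 5.2 Efficient Simulation

When $M=0$, a simulator can rerun a round from its classical input. This lets it replace the computation of candidates by sampling.

*Proof of Theorem 1.1, part 3.* Let $\mathcal A$ be a polynomial-time $(d,0,q)$-adversary, and let $\gamma$ be an inverse polynomial. We construct an efficient algorithm $\mathcal B$ to which Lemma 4.2 applies.

The algorithm $\mathcal B$ samples a uniform oracle $\mathcal H'$ and uniform strings $e_{i,b}$. Call the level-$(d+1)$ link of $x_{i,b}$ its *gate*. For a set $O$ of pairs, let $\mathcal H'_O$ be $\mathcal H'$ with the value at the gate of each $(i,b)\in O$ replaced by $e_{i,b}\oplus(0^\kappa,S_{i,b})$. Replacing all $2n$ gates gives an oracle $\mathcal H$ that, jointly with the token, has the real distribution.

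Now $\mathcal B$ runs $\mathcal A$ with $\mathcal H'_O$, where $O$ is the current set of opened pairs. Before answering a classical query $(j,x,y)$, it calls $\mathsf{Open}(x)$. Classical answers therefore always agree with $\mathcal H$.

Let $R=\lceil32nq^3/\gamma^2\rceil$. Before each round after the first, $\mathcal B$ draws $\nu$ uniformly from $\{0,\dots,R-1\}$ and performs $\nu$ *rehearsals*. A rehearsal picks a uniform index in $[q]$ and runs the round from the current $z$. It stops just before the superposition query with that index, if there is one, measures the address $(j,x,y)$, and calls $\mathsf{Open}(x)$. Pairs opened during rehearsals stay in $O$. Afterwards $\mathcal B$ runs the actual round from the same $z$.

**First round.** Compare with the masked run for $\mathcal H$. In this round $O=\{(i,b):x_{i,b}\in\Lambda\}$, so both $\mathcal H$ and $\mathcal H'_O$ differ from the masked oracle only on hidden links. By Lemma 5.1 and the hybrid argument above, the real first round and that of $\mathcal B$ are each within $2q\sqrt{q2^{-w}}$ of the masked one. This holds jointly with all sampled classical data.

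**Later rounds.** Fix a round, and let $\pi_\nu$ be the probability that a $(\nu+1)$-st rehearsal would enlarge $O$. Since $|O|\le2n$, we have $\sum_{\nu<R}\pi_\nu\le2n$.

The actual round after $\nu$ rehearsals proceeds exactly as one more rehearsal would, up to the measurement. So measuring any given layer of it would find an unopened gate with probability at most $q\pi_\nu$. Averaged over $\nu$, this is at most $2nq/R$. The oracles $\mathcal H'_O$ and $\mathcal H$ differ only at unopened gates. By Fact 2.1, exchanging them in all layers of the later rounds, from last to first, costs at most $2q\sqrt{2nq/R}\le\gamma/2$.

**Efficiency.** The algorithm $\mathcal B$ evaluates $\mathcal H'$ some polynomial number $q^*$ of times. Replacing $\mathcal H'$ by a $2q^*$-wise independent function leaves its output unchanged [Zha12] and makes it efficient. Lemma 4.2 then gives an efficient simulator with total error
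$$\gamma/2+4q\sqrt{q2^{-w}}+\beta(\mathrm{poly}(\lambda)),$$
which is at most $\gamma$ for large $\lambda$. ∎

**Remark 5.1** (The depth bound). With $2(d+1)$ layers, an adversary can check all patterns coherently, uncompute, and then measure in the correct bases. The depth bound is therefore tight for this scheme up to a factor of about two. Some bound on $M$ is also needed, since otherwise rounds can be concatenated.

**Remark 5.2** (One-time programs). Following [GKR08], let the $m_{j,v}$ be the input labels of a garbling of $f$, and append the garbled function to both $m_{1,0}$ and $m_{1,1}$. The simulator chooses $u$ before it sees any message, so $g^m(u)$ can in turn be simulated from $f(u)$. This gives one-time programs on $k$-bit inputs with $O(k\lambda+\lambda^2/\log\lambda)$ qubits. For $\mathsf{NC}^1$, perfect garbling [IK02] preserves all three parts of Theorem 1.1. For general circuits, garbling [Yao86] from quantum-secure one-way functions gives computational versions of parts 1 and 3 against polynomial-time adversaries.

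## 6 A Matching Lower Bound

In this section the scheme is arbitrary, and the oracle is a uniformly random function between finite sets.

**Theorem 6.1.** Consider a 1-fold OTM for $\mu$-bit messages whose token consists of $N$ qubits and a classical string of any length. Suppose that $\mathsf{Prep}$ and $\mathsf{Eval}$ each make at most $T$ classical queries, where $T\ge2$, and that the correctness error is $\delta$. Suppose the simulation error is at most $\varepsilon$ against all computationally unbounded adversaries making $q\ge T^8$ classical queries. Then
$$\varepsilon+\delta+2^{-\mu}\ \ge\ \tfrac18\,T^{-5K},\qquad K=\Big\lceil\frac{2(N+2)}{\log q}\Big\rceil.$$
In particular, if $T=\mathrm{poly}(\lambda)$, $q=2^{\Omega(\lambda)}$, and $\varepsilon,\delta,2^{-\mu}\le2^{-\Omega(\lambda)}$, then $N=\Omega(\lambda^2/\log\lambda)$.

We may assume $\delta\le1/4$. Choose $m_0,m_1$ uniformly. Condition on the messages, the classical part of the token, the sender's query set $D$, and $\mathcal H|_D$. Let $\rho$ be the resulting state of the qubits. Outside $D$, the oracle is uniform and independent of the qubits.

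We may also assume that $\mathsf{Eval}(\cdot,0)$ makes exactly $T$ distinct queries. A *history* is a sequence $\tau=(x_1,y_1,\dots,x_j,y_j)$ of queries and answers. Let $E_\tau$ be the POVM element on the $N$ qubits for asking these queries when given these answers. Define $E_{\tau,x}$ likewise for asking $x$ next. For a complete history, define $E_{\tau,m}$ for outputting $m$. Then
$$E_\emptyset=I,\qquad\sum_xE_{\tau,x}=E_\tau,\qquad E_{\tau,x,y}=E_{\tau,x},\qquad\sum_mE_{\tau,m}=E_\tau.$$
These operators are determined by the classical part of the token.

**Bookkeeping.** Let $h=\lceil T^2\sqrt q\rceil$, and draw independent uniform oracle outputs $r_1,\dots,r_T$. Maintain a set $Q$ of known addresses, initially empty, and a set $\mathcal T$ of histories, initially $\{\emptyset\}$. Write $P=\sum_{\tau\in\mathcal T}E_\tau$. Step $j\in[T]$ is as follows.

1. Let $P_x=\sum_{\tau\in\mathcal T}E_{\tau,x}$. Add to $Q$ every $x$ with $\operatorname{Tr}P_x>\operatorname{Tr}P/h$. There are fewer than $h$ of these.
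2. Either *skip*, extending each history by every possible query, or *pin* one address $x$, adding it to $Q$ and extending each history by $x$ only.
3. In each history, answer the new query $x$ by $\mathcal H(x)$ if $x\in Q$, and by $r_j$ otherwise.

A skip leaves $P$ unchanged, and a pin replaces $P$ by $P_x$. Given $\mathcal H$ and $r$, the list $W$ of pinned pairs $(j,x)$ determines the final set $\mathcal T$. Put $P_{W,m}=\sum_{\tau\in\mathcal T}E_{\tau,m}$, so that $0\le P_{W,m}\le I$.

**Lemma 6.1.** Let $p$ be the maximum of $\operatorname{Tr}(P_{W,m_0}\rho)$ over lists $W$ with fewer than $K$ pins. Then $\mathbb E\,p\ge\frac12T^{-2K}$.

*Proof.* As a thought experiment, run $\mathsf{Eval}(\cdot,0)$ on $\rho$ alongside the bookkeeping. At step $j$, pin its query $x_j$ exactly when $x_j\in D\setminus Q$ after item 1. Answer as in item 3. The actual history then always belongs to $\mathcal T$.

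We claim that the output is $m_0$ with probability at least $1-\delta$. Fix any sequence of distinct queries $x_1,\dots,x_T$. Those in $D$ are answered by $\mathcal H$. For $x_j\notin D$, the answer is fixed in one of two ways. Either $x_j$ enters $Q$ by step $j$, at which moment $\mathcal H(x_j)$ is read for the first time, or $r_j$ is read for the first time at step $j$. In both cases the answer is uniform given everything read before. The answers outside $D$ are therefore independent and uniform. So every history has the same probability as with the real oracle, which proves the claim.

Now fix $\mathcal H$ and $r$. In this experiment every pinned address lay outside $Q$, so each pin divides $\operatorname{Tr}P$ by at least $h$. Any given list of first $K$ pins thus occurs with probability at most $\operatorname{Tr}(P\rho)\le\operatorname{Tr}P\le2^Nh^{-K}$. Pins lie in $[T]\times D$, so there are at most $T^{2K}$ such lists. The probability of at least $K$ pins is at most
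$$2^N(T^2/h)^K\le2^Nq^{-K/2}\le\tfrac14.$$

Hence, with overall probability at least $1/2$, the experiment outputs $m_0$ with fewer than $K$ pins. At most $T^{2K}$ such lists are possible. Each occurs together with output $m_0$ with probability at most $\operatorname{Tr}(P_{W,m_0}\rho)\le p$. ∎

*Proof of Theorem 6.1.* The attacker chooses a uniform set $J\subseteq[T]$ of size less than $K$. There are at most $T^K$ such sets. It runs the bookkeeping, querying each address that enters $Q$, and it skips at all steps outside $J$.

At a step in $J$, it measures the token with Kraus operators $P_x^{1/2}P^{-1/2}$ and pins the outcome $x$. After step $T$ it measures with Kraus operators $P_{W,m}^{1/2}P^{-1/2}$ to obtain $m$. Inverses are taken on the support of $P$, which contains the current state. The supports are nested, so the Kraus operators for the outcomes $(W,m)$ multiply to $P_{W,m}^{1/2}$.

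Finally the attacker runs $\mathsf{Eval}(\cdot,1)$ on the remaining state with the real oracle. In total it makes at most $T(h+2)\le q$ queries.

Fix all classical data and let $|\phi\rangle$ purify $\rho$. Let $W$ attain the maximum in Lemma 6.1, and put $A=P_{W,m_0}$. Let $\Gamma$ be the POVM element for $\mathsf{Eval}^{\mathcal H}(\cdot,1)$ to output $m_1$. Put $\zeta=1-\langle\phi|\Gamma|\phi\rangle$, so that $\mathbb E\,\zeta\le\delta$.

If $J$ is the set of steps in $W$, the attacker obtains both messages with probability at least $a^2$, where
$$a=\|\Gamma^{1/2}A^{1/2}\phi\|\ge|\langle\phi|\Gamma A^{1/2}|\phi\rangle|\ge\langle\phi|A^{1/2}|\phi\rangle-\|(I-\Gamma)\phi\|\ge p-\sqrt\zeta.$$
Hence $a^2\ge p^2/2-\zeta$. By Lemma 6.1 and convexity, the attack succeeds with probability at least
$$T^{-K}\big(\tfrac18T^{-4K}-\delta\big)\ge\tfrac18T^{-5K}-\delta.$$
A simulator with one query outputs both messages with probability at most $2^{-\mu}$. The attack's success probability is therefore at most $\varepsilon+2^{-\mu}$. ∎

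## 7 Conclusion and Future Directions

BB84 states and a random oracle suffice for one-time memories against adaptive depth-bounded adversaries. With polynomially many honest classical queries, the cost of one exponentially secure OTM for $\lambda$-bit messages is $\Theta(\lambda^2/\log\lambda)$ qubits. Several questions remain.

- **Efficient simulation with memory.** For $M>0$ our simulator is unbounded. For $M=0$ the efficient simulator has inverse-polynomial error. Can either be improved?
- **Many choice bits.** Theorem 6.1 shows that the qubit count is optimal for $k=O(\lambda/\log\lambda)$. We do not know whether the term $k\lambda$ is needed for larger $k$.
- **Noise.** Our analysis assumes noiseless honest devices. It does not cover publishing error-correction syndromes, because parity checks can be run coherently without the oracle.
- **Concrete hash functions.** The memory bound treats an oracle call on $w>2M$ bits as indivisible. Which practical hash functions behave this way?
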